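# Listing large patterns in permutations after subexponential preprocessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding a pattern of length $k$ in a permutation of length $n$ is a basic problem on permutations. Dynamic programming solves it in time $n^{ck+o(k)}$, currently with $c\approx 0.21$, and can then list the occurrences with polynomial delay. Recent algebraic methods count solutions in subexponential time, but listing with them repeats this cost for every occurrence.

We show that the subexponential cost needs to be paid only once. After preprocessing in time $(2n/k)^{O(k/\sqrt{\log k})}$, which is both $n^{O(k/\sqrt{\log k})}$ and $2^{O(n/\sqrt{\log n})}$, a Las Vegas algorithm lists all occurrences with delay $O(k\log(2n/k))$. A deterministic algorithm achieves the same preprocessing time with delay polynomial in $k$ and $\log n$.

## 1 Introduction

Write $[n]=\{1,\dots,n\}$. Let $t$ be a permutation of $[n]$, the *text*, and $\pi$ a permutation of $[k]$, the *pattern*. An *occurrence* of $\pi$ is a subsequence of $t$ whose entries are ordered like those of $\pi$. For instance, $(2,3,1)$ occurs three times in $(3,5,1,4,2)$, namely as $(3,5,1)$, $(3,5,2)$ and $(3,4,2)$.

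*Permutation Pattern Matching* (PPM) asks whether an occurrence exists. It is NP-complete [9]. Albert et al. [3] solved it in time $n^{2k/3+o(k)}$. The constant in the exponent was lowered to $0.47$ by Ahal and Rabinovich [2], to $0.44$ by Kozma [19], and to $1/4$ by Berendsohn, Kozma and Marx [8]. Gaspers [12] reached $253/1215<0.2083$, with an additional factor $2^{O(k)}$. In terms of $n$ alone, the bound $O(1.6181^n)$ of [19] was improved to $O(1.415^n)$ by Gawrychowski and Rzepecki [14].

The dynamic programs behind the bounds in terms of $k$ do more than decide PPM. A standard traversal of their tables lists all occurrences with polynomial *delay*, that is, with polynomial time between consecutive outputs.

In 2026, OpenAI [21] and Anthropic [7] announced subexponential algorithms for #3SAT and for related sums of products; see also [24]. From the #3SAT bound, Kozma [20] derived an algorithm that counts occurrences in time $2^{O(n\log\log n/(\log n)^{1/4})}$. A counting algorithm can list occurrences by self-reduction, but the delay is then as large as its entire running time.

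Our first result combines a subexponential running time with a small delay.

**Theorem 1.** *For $2\le k\le n$, Algorithm L lists every occurrence of $\pi$ in $t$ exactly once, with preprocessing time $(2n/k)^{O(k/\sqrt{\log k})}$ and delay $O(k\log(2n/k))$. Its output is always correct, and all time bounds hold simultaneously with probability at least $1-2^{-n}$. The number of occurrences is computed deterministically within the preprocessing time.*

If there are $\mathrm{occ}$ occurrences, the total time is thus bounded by each of
$$n^{O(k/\sqrt{\log k})}+O(\mathrm{occ}\cdot k\log n)\qquad\text{and}\qquad 2^{O(n/\sqrt{\log n})}+O(\mathrm{occ}\cdot n).$$
Writing the $k$ indices of an occurrence takes $k$ steps. The delay is therefore optimal for $k=\Omega(n)$, and is within a factor $O(\log(2n/k))$ of optimal in general. Time is measured on a word RAM whose words can hold an address (§2).

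Our second result removes the randomness.

**Theorem 2.** *Algorithm D deterministically lists every occurrence exactly once, with preprocessing time $(2n/k)^{O(k/\sqrt{\log k})}$ and delay $(k\log n)^{O(1)}$.*

To our knowledge, polynomial delay previously required preprocessing with an exponent linear in $k$ when patterns are large. The contribution here is the listing. The bound for counting alone also follows by applying the general results announced in [7, 24] to the reduction in §3.1. Our proofs do not assume those results.

Both algorithms hash a large set of still unknown occurrences into buckets and compute a sum over each bucket. We show that the resulting table is a sum of $O(\log k)$ thin matrix products. These can be evaluated together at a small cost per entry, and the occurrences are then read from the table.

**Further related work.** For small $k$, PPM is decided fastest by the fixed-parameter approach of Guillemot and Marx [15]. The use of Coppersmith's rectangular matrix multiplication [11] to evaluate a function at many points is due to Williams [23]. Hashing is used to make sparse outputs dense in matrix multiplication [1], and Bringmann, Fischer and Wang [10] obtain listing bounds with a near-linear output term for projected trees. The sources of individual tools are given where we use them.

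**Structure of the paper.** Section 2 fixes notation. In §3.1 and §3.2 we express occurrences as solutions of networks and decompose these networks. In §3.3 and §3.4 we compute the hash tables. Theorems 1 and 2 are proved in §3.5 and §3.6, and §4 lists open questions.

## 2 Preliminaries

We view a permutation $\sigma$ as the point set $S_\sigma=\{(i,\sigma(i))\}$, and an occurrence as a subset of $S_t$. Logarithms are binary. Put
$$b=k\log(2n/k).$$
Then $k\le b=O(n)$. Treating the cases $k\le\sqrt n$ and $k>\sqrt n$ separately gives
$$b=\Omega(\sqrt k\log n)\qquad\text{and}\qquad b/\sqrt{\log k}=O(n/\sqrt{\log n}).\tag{1}$$
We assume that $k$ exceeds a sufficiently large constant. Otherwise all occurrences can be found by brute force during preprocessing.

Our algorithms use memory $2^{O(b/\sqrt{\log k})}$, and the word length is accordingly $\Theta(b/\sqrt{\log k})$. Charging for individual bits would multiply the time bounds by $b^{O(1)}$.

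A *network* of *order* $K$, where $K$ is a power of two, has nodes $u\in\{0,1\}^{\log K}$ and Boolean variables called *wires*. Each wire is read by one or two nodes. Each node has a table that maps the values of its wires to a commutative ring. The *value* of the network is the sum, over all assignments to the wires, of the product of the selected table entries.

The network has *size* $s$ if every node reads at most $s/K$ wires. When all table entries are $0$ or $1$, a *solution* is an assignment that selects only ones.

A matrix has *rank* at most $r$ if it is a product of two matrices with inner dimension $r$. A matrix whose rows and columns are indexed by pairs has *split rank* at most $r$ if it is a sum of $r$ Kronecker products $A\otimes B$. Split rank is submultiplicative.

Let $\Sigma=\{0,1,2,3\}$, and let $W_q$ be the permutation matrix of the swap $(x,y)\mapsto(y,x)$ on $\Sigma^q\times\Sigma^q$.

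**Lemma 3.** *For $q\ge1$ there are integer matrices $E_0,\dots,E_{2q}$, with $E_{2q}=W_q$, such that $E_\lambda$ has split rank $2^{O(\lambda)}$ and $W_q-E_\lambda$ has rank $O(q^2e^{-\lambda^2/q}16^q)$. Over any commutative ring, both representations can be computed with $2^{O(q)}$ operations.*

The proof is in the appendix.

## 3 Algorithms for listing occurrences

### 3.1 From patterns to networks

Let $K$ be the largest power of two with $K\le k^{1/4}$. As in [8, 20], we first guess the coarse position of an occurrence.

**Lemma 4.** *In time $2^{O(b/\sqrt{\log k})}$ one can construct networks of order $K$ and size $s=\Theta(b)$, with $s\ge K^3$, whose solutions together are in bijection with the occurrences. A solution can be converted into its occurrence in time $O(b)$.*

*Proof.* Given an occurrence, scan the indices from left to right and divide them into vertical strips. Close a strip as soon as it contains $\lceil n/K\rceil$ indices or $\lceil k/K\rceil$ points of the occurrence, or when the scan ends. This gives at most $2K+1$ strips. Form horizontal strips from the values in the same way.

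The *frame* of the occurrence consists of these strips and the number of its points in each. We build one network for every candidate frame that obeys the stated bounds. There are $n^{O(K)}$ candidates, which is $2^{O(b/\sqrt{\log k})}$ by (1).

A *box* is the intersection of a vertical and a horizontal strip. The counts in a frame determine the box that must receive each pattern point. Suppose that box $B$ receives $k_B$ pattern points and contains $n_B$ text points. If $k_B>n_B$, discard the frame. Otherwise use $\lceil\log\binom{n_B}{k_B}\rceil$ wires to encode a set of $k_B$ of these text points. Match this set to the pattern points of the box from left to right.

Each strip reads the wires of its boxes and checks three conditions:

- the codes are legal;
- the matching preserves the order of its pattern points, by index for a vertical strip and by value for a horizontal one;
- the scanning rule closes the strip exactly at its end.

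Points in different strips are correctly ordered by construction. Hence the solutions are exactly the occurrences with the given frame.

Within a strip, the product of the numbers $\binom{n_B}{k_B}$ is at most $\binom{n'}{k'}$ for some $n'\le 2n/K$ and $k'\le 2k/K$. The strip therefore reads at most
$$(2k/K)\log(en/k)+2K+1=O(b/K)$$
wires. Group the strips into $K$ nodes, at most five per node. The tables are built in time $2^{O(b/K)}n^{O(1)}$. For the conversion, we also tabulate the indices encoded by each assignment to a vertical strip. ∎

### 3.2 Splitting a network

The running time in the next proposition is that of [7, 21, 24]. We give a proof because we also need the form of the sum (2), in which only $d$ partitions of the nodes appear.

**Proposition 5.** *Let $d=\lfloor\frac14\log K\rfloor\ge2$ and $s\ge K^3$. The value of a network of order $K$ and size $s$ can be written as*
$$\sum_{c=1}^{d}\sum_{r=1}^{R}A_{c,r}B_{c,r},\qquad R=2^{O(s/\sqrt d)}.\tag{2}$$
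*For a fixed wiring, $A_{c,r}$ depends only on the tables of nodes with $u_c=0$, and $B_{c,r}$ only on those of nodes with $u_c=1$. All factors can be computed with $2^{O(s/\sqrt d)}$ operations.*

We work with a normal form. A *grid* of order $K$ is a $K\times K$ array whose cell $(u,v)$ holds a string in $\Sigma^{\ell_{uv}}$. Every row and every column has a table indexed by the contents of its cells. The value $\operatorname{val}$ of the grid is the sum, over all fillings, of the product of these $2K$ entries. A grid comes with a bound $\ell\ge\max\ell_{uv}$, and its *volume* is $N=K^2\ell$.

**Lemma 6.** *Let $g\ge1$ be an integer. The value of a grid of order $K\ge2^g$ with $\ell\ge g^2$ is a sum of $2^{O(N/\sqrt g)}$ products $\operatorname{val}(\Gamma_0)\operatorname{val}(\Gamma_1)$. Each product has a type $c\in[g]$, and its grids have order $K/2^c$ and volume $N/2$. For fixed cell lengths, $\Gamma_i$ depends only on the tables of rows and columns whose $c$-th bit is $i$. The grids can be computed with $2^{O(N/\sqrt g+2^gN/K)}$ operations.*

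*Proof.* In step $c=1,2,\dots$ we pair the rows, and likewise the columns, that differ only in bit $c$. We describe one step, writing $K$ and $\ell$ for the current order and bound.

The pairing divides the grid into $2\times2$ blocks, with cells named $00,01,10,11$. Rows and columns with bit $c$ equal to $i$ form *side* $i$. Only cells $01$ and $10$ connect the two sides. Let their contents be $x,y$ as seen by the rows and $x',y'$ as seen by the columns, and insert the factor
$$[x=x']\,[y=y'].\tag{3}$$

*Expanding one block.* Let the two cells have lengths $p\ge q$. We claim that (3) is a sum of at most $2\ell+1$ terms, each of which has two representations:

1. as a sum of $4^\alpha$ products of a function of $(x,y')$ and a function of $(y,x')$;
2. as a sum of $4^\beta$ products of a function of $(x,y)$ and a function of $(x',y')$.

Here $\alpha,\beta\ge0$ are integers depending on the term. For an absolute constant $\varepsilon>0$, they satisfy
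$$\beta\le p+q,\qquad \beta^2+\varepsilon\alpha^2\le 2p^2+2q^2+O(\ell^{3/2}).\tag{4}$$

If $q=0$, take one term with $\alpha=\beta=p$. Otherwise (3) is the swap $W_q$, multiplied by an equality test on $p-q$ letters. This test contributes a factor $4^{p-q}$ to either representation.

Set $E_{-1}=0$, and expand $W_q$ into the nonzero terms among $E_\lambda-E_{\lambda-1}$, for $0\le\lambda\le2q$. We have $(\lambda-1)^2\ge\lambda^2-4q$. Lemma 3 and the trivial bound on rank thus allow
$$\alpha=O(p-q+\lambda+1),\qquad \beta=p+q-\delta,\qquad \delta\ge\max\Bigl\{0,\ \frac{\lambda^2}{2q}-O(\log 2q)\Bigr\}.$$
Consequently
$$\beta^2\le(p+q)^2-2q\delta\le 2p^2+2q^2-(p-q)^2-\lambda^2+O(\ell\log2\ell),$$
which proves (4).

*Cutting or merging.* Branch over the choice of one term in every block. Let $C_0$ be a large constant, and let $\sum\alpha$ be taken over the chosen terms.

If $\sum\alpha\le C_0N/\sqrt g$, we *cut*. Expanding the first representations gives $4^{\sum\alpha}$ summands, in each of which the sides are disconnected. Absorb the new functions into the row tables by summing over $x$ and $y$. Each side is now a grid of order $K/2$ with bound $2\ell$, and so has volume $N/2$. This branch ends.

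Otherwise we *merge* every pair of rows and every pair of columns. Absorb the functions of the second representations into the merged tables. A block becomes one cell, holding the contents of cells $00$ and $11$ and a summation index in $\Sigma^\beta$. The new grid has order $K/2$ and bound $4\ell$, so its volume is still $N$. We continue with the next step.

*Every branch is cut.* Consider $\Psi=K^2\sum_{u,v}\ell_{uv}^2$, which is initially at most $N^2$. By Cauchy–Schwarz and (4), the length of a merged cell satisfies
$$(\ell_{00}+\ell_{11}+\beta)^2\le4\ell_{00}^2+4\ell_{11}^2+2\beta^2\le4(\ell_{00}^2+\ell_{11}^2+p^2+q^2)-2\varepsilon\alpha^2+O(\ell^{3/2}).$$
Sum over the $K^2/4$ blocks, multiply by $K^2/4$, and apply Cauchy–Schwarz again. The new potential satisfies
$$\Psi'\le\Psi-2\varepsilon\Bigl(\sum\alpha\Bigr)^2+O(N^2/\sqrt\ell).$$
As $\ell\ge g^2$, a sufficiently large $C_0$ makes every merge decrease $\Psi$ by more than $N^2/g$. Since $\Psi\ge0$, every branch is cut in some step $c\le g$. Earlier merges combine only rows or columns with the same $c$-th bit, which gives the claimed dependence on the tables.

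A step has at most $(2\ell+1)^{K^2/4}=2^{O(N/\sqrt\ell)}$ branches, and $\ell$ quadruples at each merge. There are therefore $2^{O(N/g)}$ branches altogether, each ending in $2^{O(N/\sqrt g)}$ products. Every table has at most $4^{2^gN/K}$ entries and is computed by direct summation. ∎

*Proof of Proposition 5.* Form a grid whose rows are the nodes. For each set of one or two nodes, distribute the wires read by exactly that set evenly among the $K$ columns. Cell $(u,v)$ holds one letter for each wire that is read by $u$ and assigned to $v$. Each column checks that its letters are Boolean and that copies of the same wire agree. This preserves the value. Cells have length at most $s/K^2+K$, so we may take $\ell=\lceil2s/K^2\rceil\ge d^2$ and $N=O(s)$.

Lemma 6 with $g=d$ gives (2). To evaluate the factors, apply the lemma recursively, using $g=\lceil d/2^j\rceil$ at depth $j$. At depth $\lceil\log d\rceil$ the volume is at most $N/d$, and we use brute force.

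The values of $g$ sum to at most $3d$, so all orders remain at least $2^d$. The bounds $\ell$ only increase. The logarithm of the total cost is
$$O\Bigl(\frac Nd+\sum_{j\ge0}\frac{N}{2^j}\Bigl(\sqrt{2^j/d}+2^{-d}\Bigr)\Bigr)=O(N/\sqrt d).\qquad∎$$

Working modulo $2^{s+1}$ gives the exact number of solutions. With Lemma 4, this proves the counting statement of Theorem 1.

### 3.3 Evaluating many products together

A *digit* is an element of $D=\mathbb F_2^2\times\mathbb F_2^2$, and its two components are its *halves*. An *orientation* selects one half at each of $L$ digit positions.

The next lemma uses a form of Schönhage's identity [22], as in Coppersmith's algorithm [11]. We prune the recursion in the manner of Alman and Vassilevska Williams [5]. In addition, we let several orientations share the final summation.

**Lemma 7.** *Let $m\ge1$ and $L\ge33m$, and fix $d$ orientations. For every $m$-element set $J\subseteq[L]$, let*
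$$C_J(y)=\sum_{c=1}^d\ \sum_{r\in\{0,1\}^J}A_{J,c,r}(y)\,B_{J,c,r}(y),\qquad y\in D^{[L]\setminus J},$$
*where $A_{J,c,r}$ depends only on the halves selected by orientation $c$, and $B_{J,c,r}$ only on the other halves. Over any commutative ring of characteristic two, a straight-line program computes all $\binom Lm16^{L-m}$ values from the tables of the factors, with $O(L+d)$ operations per value. The program depends only on $L$, $m$ and the orientations, and can be built in time $d\,2^{O(L)}$.*

*Proof.* Add a symbol $*$ to $D$. A function $\phi$ of one half defines an *outer* function on $D\cup\{*\}$, whose value at $*$ is the sum of the four values of $\phi$. Define two *inner* functions by
$$\theta_a\bigl((i_0,i_1),(j_0,j_1)\bigr)=i_aj_a,\qquad\theta_a(*)=0\qquad(a=0,1).$$
Let $\langle f,f'\rangle$ be the sum of $ff'$ over all 17 symbols. In characteristic two:

- outer functions of opposite halves have product $2(\sum\phi)(\sum\phi')=0$;
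- an outer and an inner function have product $0$, because $\theta_a$ sums to zero over either half;
- $\langle\theta_a,\theta_{1-a'}\rangle=[a=a']$.

Extend the factors linearly, position by position, to strings containing stars. Define
$$F_c=\sum_{J,r}A_{J,c,r}\otimes\bigotimes_{p\in J}\theta_{r_p},\qquad F'_c=\sum_{J,r}B_{J,c,r}\otimes\bigotimes_{p\in J}\theta_{1-r_p}.$$
We claim that
$$C_J(y)=\sum_{z\in(D\cup\{*\})^J}\ \sum_{c=1}^dF_c(y,z)F'_c(y,z).\tag{5}$$
By the three identities, a pair of summands of $F_c$ and $F'_c$ survives the summation over $z$ only if both are inner at every position of $J$, with equal labels $r_p$. Each summand has exactly $m$ inner positions. Both must therefore belong to $J$ and to the same $r$, which proves (5).

Only strings with at most $m$ stars appear in (5). Let $N_p$ be the number of such strings of length $p$. Then $N_p\le N_L/16^{L-p}$. Since $L\ge33m$, consecutive terms in the following sum at least double, so
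$$N_L=\sum_{i\le m}\binom Li16^{L-i}\le2\binom Lm16^{L-m}.$$

At each position, $F_c$ is expressed using four outer indicator functions and two inner functions. It thus has $6^L$ coefficients, each an input or zero. Evaluate it one position at a time, keeping only prefixes with at most $m$ stars. This costs $O(\sum_pN_p6^{L-p})=O(N_L)$ operations. Treat $F'_c$ in the same way. We obtain the array $\sum_cF_cF'_c$ with $O(dN_L)$ operations.

Finally, for $p=1,\dots,L$, replace every entry with a star at position $p$ by the sum of the 17 entries that agree with it elsewhere. This costs $O(LN_L)$ operations. Afterwards, the entry with stars on $J$ and digits $y$ elsewhere equals (5). ∎

### 3.4 Hashing inside the network

Fix a network from Lemma 4, and assign each wire to a node that reads it. A solution is then a concatenation $x=(x_u)_u$ of the strings assigned to the nodes.

A *packet* is the set of solutions in a lexicographic interval. To restrict the network to a packet, pass the state of the comparisons with the two endpoints from each node to the next. This needs $O(1)$ additional wires per node.

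Our hash function follows the scheme of Ishai, Kushilevitz, Ostrovsky and Sahai [18]: encode, hash locally, and extract. Identify the nodes with the field $\mathbb F$ of order $K$, and put $a=\lceil2s/(K^2\log K)\rceil$.

1. Node $u$ pads $x_u$ with zeros and reads it as $a$ polynomials over $\mathbb F$ of degree less than $K/2$. It sends their values at $v$ to node $v$, for every $v$.
2. Node $v$ multiplies the bits it receives by its own uniformly random square Toeplitz matrix over $\mathbb F_2$. It reads the result as vectors $z_{vw}\in\mathbb F^a$, one for each node $w$, and sends $z_{vw}$ to $w$.
3. Node $w$ outputs $\sum_v v^jz_{vw}$ for $0\le j<K/2$. This is at least $s/K$ bits.

The independent Toeplitz matrices form the *key*. For every key, the output is $\mathbb F_2$-linear in $x$.

If $x\ne0$, more than $K/2$ nodes receive a nonzero vector in step 1. A random Toeplitz matrix maps a nonzero vector to a uniform one, so these nodes send independent uniform vectors in step 2. Any $K/2$ columns of the Vandermonde matrix in step 3 are independent. Hence the entire output is uniform.

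Represent the messages by wires, and let every node check the messages it sends. The extended network has size $O(b)$, and each solution has exactly one extension.

We now fix
$$m=\lceil Cb/\sqrt{\log k}\,\rceil .$$
All networks used below have size $O(b)$, with a constant independent of $C$. Choose $C$ so that $2^m$ bounds $n^2$, the number of frames, and the number of terms and operations in Proposition 5 for these networks, including the construction of their tables.

Let $33m\le L\le34m$. We form $L$ digits from distinct output bits. The first half of digit $p$ comes from node number $p\bmod K$, and the second half from the node with the complementary binary name. There are enough bits, since $4\lceil L/K\rceil\le s/K$ for large $k$.

For an $m$-element set $J\subseteq[L]$, let $h_J(x)$ consist of the digits outside $J$. Distinct solutions satisfy
$$\Pr[h_J(x)=h_J(x')]=16^{-(L-m)}.\tag{6}$$

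**Lemma 8.** *Suppose that every $m$-element set $J\subseteq[L]$ is given a packet $P_J$ and a key. Let $\gamma_u(x_u)$ be tabulated weights in a commutative ring of characteristic two. All sums*
$$\sum_{x\in P_J:\ h_J(x)=y}\ \prod_u\gamma_u(x_u)\tag{7}$$
*can be computed by preparing inputs with $O(4^L)$ operations per packet and then running a fixed straight-line program with $O(m)$ operations per sum.*

*Proof.* In the extended network for $P_J$, multiply the table of each node $u$ by $\gamma_u$, and let it compare its own digit halves with $y$. The value of this network is (7).

Apply Proposition 5. Complementary nodes lie on opposite sides of each of the $d$ partitions. Each partition therefore defines an orientation, which does not depend on $J$. Padded with zero terms, (2) has the form required by Lemma 7, and $L+d=O(m)$.

To tabulate the factors for one side of one partition, run Proposition 5 for all $4^{L-m}$ choices of the halves on that side, fixing the other halves arbitrarily. The total is $2d\cdot4^{L-m}\cdot2^m\le4^L$ operations. ∎

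The programs for all $L$ in the given range are built during preprocessing. We will use that $4^Lb^{O(1)}\le16^{L-m}$, so preparing the inputs is negligible even when repeated $b^{O(1)}$ times.

### 3.5 The randomized algorithm

Set
$$M=16^{33m}/64,\qquad G=2^{35m}.$$
Divide the solutions of each network into consecutive packets of $M$ solutions, and the packets into *rounds* of $G$ packets. Only the last round of a network can be incomplete. The endpoints of a packet are found when needed, by binary search and exact counting, in time $2^mb^{O(1)}$.

Algorithm L recovers the solutions of a round as follows. Since packet sizes are known, it always knows how many solutions are missing.

> **Algorithm L (one round).** For stages $j=0,\dots,33m-1$, put $L=\max\{34m-j,\,33m\}$. While some packet has more than $M/16^{j+1}$ unknown solutions, perform a *run*:
>
> 1. Choose $\binom Lm$ such packets, or all of them if there are fewer. Give them distinct sets $J$ and fresh keys.
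> 2. For each chosen packet and each bucket $y$, compute the XOR of its solutions with $h_J(x)=y$.
> 3. XOR the already known solutions out of their buckets.
> 4. Test the string left in each bucket, and record it if it is a new solution of the packet.

Every recorded string is verified, so the output is correct. After the last stage, each packet has at most $M/16^{33m}<1$ unknown solutions.

**Number of runs.** Call the participation of one packet in one run an *attempt*. In stage $j$, a packet has at most $M/16^j$ unknown solutions and at least $64M/16^j$ buckets. An unknown solution is recorded unless it shares its bucket with another unknown solution. By (6), this happens with probability at most $1/64$. By Markov's inequality, an attempt completes the stage for its packet with probability at least $3/4$, whatever happened earlier.

By Hoeffding's inequality, a stage makes more than $2G$ attempts with probability at most $e^{-G/4}$. Once fewer than $\binom Lm$ packets remain, all of them take part in every run. The probability that more than $2^m$ such runs are needed is at most $2^{34m}4^{-2^m}$.

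There are $2^{O(b)}=2^{O(n)}$ stages over all rounds, and $2^m\ge n^2$. With probability at least $1-2^{-n}$, neither event ever occurs. Every stage then has at most $2G$ attempts and at most $3G/\binom Lm$ runs.

**Cost of a round.** Each bit of the XOR in step 2 is a sum (7) over $\mathbb F_2$, with the corresponding wire as weight. Unused sets $J$ receive zero inputs. The program of Lemma 8 is the same for all $O(b)$ bits, so we run it on bit vectors, each occupying $O(b/m)$ words. This costs $O(m\cdot b/m)=O(b)$ time per bucket.

Step 4 also takes $O(b)$ time per bucket, using the node tables and a binary trie of known solutions. Summed over the stages, steps 1, 2 and 4 cost
$$O\Bigl(bG\sum_j16^{L-m}\Bigr)=O\bigl(bG\,(16^{33m}+m\,16^{32m})\bigr)=O(bGM).$$

For step 3, split a solution into $O(b/m)$ pieces of at most $m$ bits, and tabulate the linear map $h_J$ on each piece. The tables take time $2^mb^{O(1)}$ to build. A known solution is then hashed and removed in time $O(b/m)$. There are $O(mG)$ attempts, so step 3 also costs $O(bGM)$.

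**Delay.** During preprocessing, compute the incomplete round of every network and one complete round, if there is one. This takes time $2^{O(m)}$. Afterwards, compute each further complete round while outputting the $GM$ occurrences of the previous one, spaced $O(b)$ steps apart. Output the stored incomplete rounds last. The delay is $O(b)$ and the memory is $2^{O(m)}$. This proves Theorem 1. ∎

### 3.6 The deterministic algorithm

Algorithm D uses large buckets and recovers their contents algebraically. Put $L=33m$ and $H=16^{L-m}$. Packets now have $H^2$ solutions, and a round has one packet for each set $J$.

**Choosing a key.** Let $n_y$ be the number of solutions of a packet $P$ in bucket $y$. By (6), the expectation of $\sum_yn_y^2$ is at most $|P|+|P|^2/H$. We find a key attaining this bound by the method of conditional expectations, fixing its $O(b)$ bits one at a time.

To compute a conditional expectation, take two copies of the extended network and merge corresponding nodes. Each node checks that its digit halves outside $J$ agree in the two copies, and sums over the unfixed bits of its Toeplitz matrix, which the copies share. It has $O(b/K)$ such bits. The value of this network is the conditional expectation times a known power of two. It is an integer of $O(b)$ bits, so Proposition 5 computes it exactly.

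For the chosen key,
$$\sum_y(n_y-|P|/H)^2\le|P|\le H^2.$$
Every bucket therefore holds at most $2H$ solutions.

**Recovering a bucket.** Assign distinct irreducible polynomials $\gamma_u(x_u)\in\mathbb F_2[z]$ of degree $O(b/K)$ to all pairs $(u,x_u)$. They can be found by brute force during preprocessing. By unique factorization, the product $\gamma(x)=\prod_u\gamma_u(x_u)$ determines $x$.

We regard these products as distinct nonzero elements of the field
$$\mathbb E=\mathbb F_2[z]/(z^{2\cdot3^i}+z^{3^i}+1),$$
where $i$ is chosen so that the modulus has degree $O(b)$ and exceeds the degree of every product.

By $4H$ applications of Lemma 8, we obtain for every bucket the power sums $\sum_x\gamma(x)^j$, for $0\le j<4H$. These are the first coefficients of
$$\sum_x\frac1{1-\gamma(x)Z},$$
a proper fraction whose reduced denominator has degree at most $2H$. The fast extended Euclidean algorithm recovers this denominator in time $Hb^{O(1)}$ [13].

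To find its roots, go through a basis of $\mathbb E$ over $\mathbb F_2$. For each basis element $\eta$, split every current factor by its greatest common divisor with the trace polynomial $\operatorname{Tr}(\eta Z)$, computed modulo that factor. Any two roots are separated by some $\eta$, and the total time is $Hb^{O(1)}$. Finally, factor each $\gamma(x)$ over $\mathbb F_2$ with Berlekamp's deterministic algorithm [13], and look up $x$.

A packet thus costs time $H^2b^{O(1)}$. Scheduling the rounds as in §3.5 gives delay $b^{O(1)}$ after preprocessing in time $2^{O(m)}$. This proves Theorem 2. ∎

## 4 Concluding remarks

The natural target is delay $O(k)$ for all $n$ and $k$. Theorem 1 reaches it only for $k=\Omega(n)$. The remaining factor comes mainly from the $L$ summation passes in Lemma 7, which we do not know how to avoid.

The saving of $\sqrt{\log k}$ in the exponent corresponds to that of the announced algorithms for sparse 3SAT, and we have not improved it. It is also open whether our bounds can be achieved with polynomial space, and whether the delay of Theorem 1 can be achieved deterministically.

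## A Appendix

### A.1 Proof of Lemma 3

The lemma is related to Hrubeš's sum-of-squares formulas [17] and to the non-rigidity of Kronecker powers [4, 6], where strings of atypical weight are also discarded. Doing only this would lose a logarithmic factor in the exponent. We avoid the loss by grouping positions into nested blocks, an idea used in another setting by Høyer and de Wolf [16].

**Reduction to triangular matrices.** Write $e_{\sigma\tau}$ for a matrix unit. The permutation $W_1$ consists of six transpositions, so it lies in $SL_{16}(\mathbb Z)$. It is therefore a product of a constant number of elementary matrices $I\pm e_{\sigma\tau}$.

We may assume that the pairs $\sigma,\tau$ have different first letters. Otherwise, choose $\rho$ with another first letter, and write the matrix as the commutator of $I\pm e_{\sigma\rho}$ and $I+e_{\rho\tau}$. Hence $W_q$ is a product of $O(1)$ matrices of the form
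$$U=(I+e_{a'a}\otimes Y)^{\otimes q},\qquad a\ne a'.$$

Fix one of them. For $x,x'\in\Sigma^q$, write $x'\preceq x$ if $x'$ arises from $x$ by changing some letters $a$ to $a'$. Let $\Delta(x',x)$ be the set of changed positions. For a matrix $T$ supported on $\preceq$, define
$$\widehat T=\sum_{x'\preceq x}T(x',x)\,e_{x'x}\otimes Y^{\Delta(x',x)},$$
where $Y^\Delta$ acts as $Y$ at positions in $\Delta$ and as the identity elsewhere.

Along a chain, no position changes twice, so $T\mapsto\widehat T$ is multiplicative. The split rank of $\widehat T$ is at most the number of different sets $\Delta$ on the support of $T$. Moreover $U=\widehat\zeta$, where $\zeta(x',x)=[x'\preceq x]$.

**Factoring $\zeta$.** Let $h=\lfloor\log_{256}q\rfloor$. For $0\le i\le h$, divide $[q]$ into consecutive *level-$i$ blocks* of length $256^i$, the last possibly shorter. Let $w_B(x)$ count the letters $a$ of $x$ in $B$.

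A pair $x'\preceq x$ *touches* a level-$i$ block $B$ if $\Delta$ meets $B$. It *jumps* at $B$ if
$$\lfloor w_B(x')/4^i\rfloor<\lfloor w_B(x)/4^i\rfloor.$$
For $\omega\in\{0,1\}^l$, call the pair *$\omega$-regular* if, for all $1\le i\le l$:

- when $\omega_i=0$, it jumps at no level-$i$ block;
- when $\omega_i=1$, it jumps at every level-$i$ block it touches.

This relation is reflexive. It is transitive because $w_B$ is monotone along chains.

We show by induction on $l\le h$ that
$$\zeta=\prod_{\omega\in\{0,1\}^l}T_\omega,$$
with the factors in lexicographic order. Here $T_\omega$ is a Kronecker product, over the level-$l$ blocks, of matrices with unit diagonal supported on $\omega$-regular pairs. For $l=0$, take $\zeta$ itself.

For the inductive step, regroup $T_\omega=\bigotimes_BV_B$ over the blocks of level $l+1$. Obtain $V_B^0$ from $V_B$ by setting to zero the entries that jump at $B$. This matrix is unipotent, so its inverse is an integer polynomial in it. The inverse is therefore supported on $\omega$-regular pairs. Put
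$$V_B^1=(V_B^0)^{-1}V_B=I+(V_B^0)^{-1}(V_B-V_B^0).$$
Every off-diagonal pair in the support of $V_B^1$ is $\omega$-regular and jumps at $B$. Thus $T_{\omega0}=\bigotimes_BV_B^0$ and $T_{\omega1}=\bigotimes_BV_B^1$ have the required form, and their product is $T_\omega$.

**Typical strings.** Let $w=w_{[q]}$. For $1\le i\le h$, let $r_i(x)$ be the sum of $w_B(x)\bmod4^i$ over the level-$i$ blocks. Call $x$ *typical* if, for each choice of the letter $a$ and each $i$,
$$|w(x)-\mathbf Ew|\le\lambda,\qquad |r_i(x)-\mathbf Er_i|\le\lambda/4^i,$$
where expectations refer to a uniform string.

The variable $r_i$ is a sum of at most $2q/256^i$ independent terms in $[0,4^i]$. By Hoeffding's inequality, each condition fails with probability at most $2e^{-\lambda^2/q}$. The fraction of atypical strings is thus at most $8(h+1)e^{-\lambda^2/q}$. For $\lambda=2q$, all strings are typical.

Consider an $\omega$-regular pair of typical strings, where $\omega\in\{0,1\}^h$. Let $j$ be the largest index with $\omega_j=0$, or $j=0$ if there is none. Then
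$$|\Delta|=w(x)-w(x')\le2\lambda/4^j.$$
For $j\ge1$ this holds because no level-$j$ block jumps, so the difference equals $r_j(x)-r_j(x')$. It bounds the number of touched blocks on each level $i\le j$.

On a level $i>j$, every touched block jumps. The number of touched blocks there is at most
$$\frac{w(x)-r_i(x)}{4^i}-\frac{w(x')-r_i(x')}{4^i}\le\frac{4\lambda}{4^i}.$$
Altogether, at most $\nu_\omega=(2j+4)\lambda/4^j$ blocks are touched.

With a root added, the touched blocks form a rooted subtree of a fixed tree with at most 256 children per node. This subtree determines $\Delta$, and a depth-first traversal describes it with $O(\nu_\omega)$ bits. There are therefore $2^{O(\nu_\omega)}$ possible sets $\Delta$. At most $2^j$ words $\omega$ have a given value of $j$, so
$$\sum_\omega\nu_\omega\le\lambda\sum_{j\ge0}(2j+4)2^{-j}=O(\lambda).$$

**Construction of $E_\lambda$.** We have written $W_q$ as a product of $O(2^h)=O(q)$ matrices $\widehat T_\omega$. Let $\Pi$ be the coordinate projection onto pairs whose first string is typical. Define $E_\lambda$ by replacing every factor with $\Pi\widehat T_\omega\Pi$.

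The new factor has split rank $2^{O(\nu_\omega)}$, so $E_\lambda$ has split rank $2^{O(\lambda)}$. Also $E_{2q}=W_q$.

Inserting the projections one at a time expresses $W_q-E_\lambda$ as a sum of $O(q)$ matrices, each factoring through $I-\Pi$. Its rank is therefore $O(q^2e^{-\lambda^2/q}16^q)$. All steps are explicit, use no division, and take $2^{O(q)}$ ring operations. ∎
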